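\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Num}{\mathsf N}
\newcommand{\KNM}[2]{\mathbf K^{#1\subset #2}}
\newcommand{\KI}{\mathbf K^{\mathscr I}}
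\newcommand{\KIf}{\mathbf K^{\mathscr I_f}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\title{Sharp Bimodule Grothendieck Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that the Grothendieck constant for irreducible
inclusions of finite factors is exactly $\pi/2$.
The value is attained by an explicit bimodule map on a free semicircular
extension.
We also prove that $\pi/2$ is the supremum over finite-index inclusions,
even over hyperfinite inclusions of finite depth.
This settles two conjectures of Wan and Wu.
As an application, we find the optimal constant in the Grothendieck
inequality for the tracially bounded norm on matrix algebras.
\end{abstract}

\maketitle

\section{Introduction}

The best constants in Grothendieck's inequality \cite{Gro53} have been
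sought since 1953.
Krivine \cite{Kri77} gave an upper bound for the real constant in 1977, and
Haagerup \cite{Haa87} gave one for the complex constant in 1987.
Neither bound is optimal, by the work of
Braverman--Makarychev--Makarychev--Naor \cite{BMMN} and of
Heilman--Jones--Malavolta \cite{HJM}.
For bilinear forms on $C^*$-algebras, the inequality is due to Pisier
\cite{Pis78} and Haagerup \cite{Haa85}, and Haagerup--Itoh \cite{HI} showed
that its constant $2$ is best possible.

Recently, Wan and Wu \cite{WW} introduced a Grothendieck constant for
subfactors.
For an irreducible inclusion $\cN\subset\cM$ of finite factors, it is the
least number $\KNM{\cN}{\cM}$ such that
\[
\|\Phi\|_{2\to2}\le\KNM{\cN}{\cM}\,\|\Phi\|_{\infty\to1}
\]
for all $\cN$-bimodule maps $\Phi$.
Let $\KI$ be the supremum of these constants, and let $\KIf$ be the supremum
over the inclusions of finite index.
Wan and Wu proved
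\[
1.42571922<\KIf\le\KI\le\frac\pi2=1.57079\ldots,
\]
and they found the optimal constant $9\pi^2/64$ for positive operators.
The same bounds for $\KI$ are recorded in their sequel \cite{WW2}, and we
know of no better ones.
They conjectured that $\KI=\pi/2$ and that $\KIf=\KI$
\cite[Conjectures~3.7 and~3.27]{WW}.

In this paper, we shall prove both conjectures:
\[
\KIf=\KI=\frac\pi2 .
\]
The upper bound is theirs, and our contribution is the matching lower bound.
The extremal map is
\[
S=P_1-P_3+P_5-\cdots,
\]
where $P_k$ projects onto the Wick words of degree $k$ in a free
semicircular extension.
The projection $P_1$ is the extremal positive operator of \cite{WW}.
The Gaussian counterpart of $S$ is familiar from the classical problem,
where it gives the bilinear form of K\"onig; see \cite{BMMN,JM}.
In that setting the sign of one coordinate is not a maximizer \cite{BMMN}.
In the free setting it is a maximizer.
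The reason is a four-term trace identity which holds because free pairings
do not cross.

The passage to finite index in \cite{WW} treats elements of degree one,
whereas $S$ involves all odd degrees.
We prove a one-sided trace norm comparison for any fixed degree, with an
error independent of the number of variables.
It transfers $S$ to the group-type subfactors of Bisch and Haagerup
\cite{BH}.

Here is the plan of the paper.
In Section 2, we fix notation and review Wick words.
In Section 3, we compute the norm of $S$ and deduce $\KI=\pi/2$.
In Section 4, we construct finite-index inclusions whose constants tend to
$\pi/2$.
In Section 5, we show that $\pi/2$ is also the optimal constant for the
tracially bounded norm on matrix algebras.

\section{Preliminaries}

\subsection{Bimodule maps}

A tracial algebra is a von Neumann algebra with a faithful normal tracial
state, always denoted by $\tau$.
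We write $\|x\|_p=\tau(|x|^p)^{1/p}$ and $\langle y,x\rangle=\tau(y^*x)$.
The trace-preserving conditional expectation onto a subalgebra $\cA$ is
$\bE_{\cA}$, while $\Ex$ is the mean of a random variable.
We put $[m]=\{1,\ldots,m\}$ and let $\Sym_m$ be its permutation group.

For a bounded operator $\Phi$ on $L^2(\cM)$, let $\|\Phi\|_{2\to2}$ be its
operator norm and put
\[
\|\Phi\|_{\infty\to1}=\sup_{\|x\|_\infty\le1}\|\Phi(x)\|_1
=\sup_{\|x\|_\infty,\|y\|_\infty\le1}|\langle y,\Phi(x)\rangle|.
\]
Given $\cN\subset\cM$, we call $\Phi$ a bimodule map if it commutes with left
and right multiplication by $\cN$.
Then $\KNM{\cN}{\cM}$ is the supremum of
$\|\Phi\|_{2\to2}/\|\Phi\|_{\infty\to1}$ over nonzero bimodule maps.
The inclusion is irreducible if $\cN'\cap\cM=\bC1$.

\begin{theorem}[{Wan--Wu \cite[Theorem~3.1]{WW}}]\label{thm:upper}
Every irreducible inclusion $\cN\subset\cM$ of finite factors satisfies
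$\KNM{\cN}{\cM}\le\pi/2$.
\end{theorem}

To reduce estimates to self-adjoint elements, we use the dilation
\begin{equation}\label{eq:dilation}
\widehat x=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad
\|\widehat x\|_p=\|x\|_p\quad(1\le p\le\infty).
\end{equation}

\subsection{Wick words}

The facts in this subsection are standard; see \cite{NS,Shl}.
Let $\cD$ be a tracial algebra and let $s_1,\ldots,s_m$ be free semicircular
elements of mean zero and variance one.
Put $\cF_m(\cD)=\cD*W^*(s_1,\ldots,s_m)$, and let $\cP$ be the $*$-algebra
generated by $\cD$ and the $s_i$.
There is an identification of $\cD$-bimodules
\begin{equation}\label{eq:fock}
L^2(\cF_m(\cD))=\bigoplus_{k\ge0}
L^2(\cD)\otimes\bigl(\bC^m\otimes L^2(\cD)\bigr)^{\otimes k}
\end{equation}
under which $s_i=\ell_i+\ell_i^*$, where $\ell_i\xi=1\otimes e_i\otimes\xi$.
For $a_0,\ldots,a_k\in\cD$, the vector
$a_0\otimes e_{i_1}\otimes a_1\otimes\cdots\otimes e_{i_k}\otimes a_k$
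corresponds to an element $[a_0,i_1,a_1,\ldots,i_k,a_k]$ of $\cP$.
It is called the Wick word of degree $k$ with letters $i_q$ and coefficients
$a_q$.
We have $[a_0]=a_0$, $[a_0,i_1,a_1]=a_0s_{i_1}a_1$, and
\begin{equation}\label{eq:recursion}
[a_0,i_1,a_1,\ldots,a_k]=a_0s_{i_1}[a_1,i_2,\ldots,a_k]
-\delta_{i_1,i_2}\tau(a_1)[a_0a_2,i_3,\ldots,a_k]
\qquad(k\ge2).
\end{equation}
The adjoint of a Wick word is the reversed word with adjoint coefficients.
For $x=[a_0,i_1,\ldots,i_k,a_k]$ and $y=[b_0,j_1,\ldots,j_l,b_l]$, induction
on $k$ gives the product formula
\begin{equation}\label{eq:product}
xy=\sum_{r=0}^{\min(k,l)}x\frown_r y,
\end{equation}
where the contraction
\[
x\frown_r y=\Bigl(\prod_{q=0}^{r-1}\delta_{i_{k-q},j_{q+1}}\tau(a_{k-q}b_q)\Bigr)
[a_0,i_1,\ldots,i_{k-r},a_{k-r}b_r,j_{r+1},\ldots,j_l,b_l]
\]
has degree $k+l-2r$.
If $\cD=\bC$, we write $w_I=[1,i_1,1,\ldots,i_k,1]$ for
$I=(i_1,\ldots,i_k)$.
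These elements form an orthonormal basis of $L^2(\cF_m(\bC))$.

Let $P_k$ be the projection onto the $k$th summand of \eqref{eq:fock}.
For $0\le\rho\le1$ define
\[
S=\sum_{k\ge0}(-1)^kP_{2k+1},\qquad
C=\sum_{k\ge0}(-1)^kP_{2k},\qquad
\Gamma_\rho=\sum_{k\ge0}\rho^kP_k,\qquad
\Num=\sum_{k\ge0}kP_k,
\]
where $\Gamma_0=P_0$ and $\Num$ is defined on $\cP$.
Each of these operators $T$ is $\cD$-bimodular, preserves $\cP$, and
satisfies $T(x^*)=T(x)^*$ and $\tau(T(x)y)=\tau(xT(y))$.

Let $\cB$ be a second tracial algebra.
We use the same symbols for the operators $\id_{\cB}\otimes T$ on
$L^2(\cB\vt\cF_m(\cD))$, and write $\cB\odot\cP$ for the algebraic tensor
product.
An element is odd or even if it has components only in odd or only in even
degrees.
The automorphism $s_i\mapsto-s_i$ acts by $(-1)^k$ in degree $k$, so the odd
part of a contraction is a contraction.
The map $\Gamma_\rho$ is the embedding
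$s_i\mapsto\rho s_i+\sqrt{1-\rho^2}\,s_{m+i}$ into $\cB\vt\cF_{2m}(\cD)$
followed by a conditional expectation.
Hence
\begin{equation}\label{eq:OU}
\|\Gamma_\rho x\|_1\le\|x\|_1 .
\end{equation}

\section{Sharp Grothendieck constant for irreducible inclusions}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
Suppose that $\cN\subset\cM$ is an irreducible inclusion of $\mathrm{II}_1$
factors, and that some semicircular element $s\in\cM$ of mean zero and
variance one is free from $\cN$.
Then the bimodule map $\Phi=S\,\bE_{\cN*W^*(s)}$ satisfies
\[
\|\Phi\|_{2\to2}=1,\qquad\|\Phi\|_{\infty\to1}=\frac2\pi,
\]
and $\KNM{\cN}{\cM}=\pi/2$.
This applies to $\cN\subset\cN*W^*(s)$ for every $\mathrm{II}_1$ factor $\cN$.
In particular, $\KI=\pi/2$.
\end{theorem}

\subsection{A four-term identity}

\begin{lemma}\label{lem:four}
Let $x_1,x_2,x_3,x_4\in\cB\odot\cP$ be odd.
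With indices taken modulo four,
\begin{equation}\label{eq:four}
\sum_{j=1}^4\tau\bigl(S(x_j)\,S(x_{j+1})\,C(x_{j+2}x_{j+3})\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The identity is multilinear.
On elementary tensors with first legs $b_1,\ldots,b_4\in\cB$, the four terms
have the common factor $\tau(b_1b_2b_3b_4)$.
We may therefore assume that $\cB=\bC$ and that $x_j$ is a Wick word of odd
degree $k_j$.

Write the four words in order around a circle.
Let $\Pi$ be the set of noncrossing pairings of their letters in which no
chord has both ends in one word.
The chords of $\varpi\in\Pi$ cut the disk into regions.
To each chord attach the Kronecker symbol of its two letters.
To each region attach the trace of the product of the coefficients on its
boundary, in cyclic order.
Let $\mathrm{wt}(\varpi)$ be the product of all these numbers.
It does not depend on which word is read first.

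Let $r_j(\varpi)$ be the number of chords between $x_j$ and $x_{j+1}$.
Since chords neither cross nor stay within a word, these chords join the
last $r_j(\varpi)$ letters of $x_j$ to the first $r_j(\varpi)$ letters of
$x_{j+1}$.
Expanding by \eqref{eq:product} from left to right thus gives
\begin{equation}\label{eq:diagram}
\tau\bigl((x_j\frown_r x_{j+1})\,x_{j+2}x_{j+3}\bigr)
=\sum_{\varpi\in\Pi:\ r_j(\varpi)=r}\mathrm{wt}(\varpi).
\end{equation}
For odd $k,l$, the integer
$\frac{k-1}2+\frac{l-1}2+\frac{k+l-2r}2=k+l-1-r$ has the parity of $r+1$.
Hence
\[
C\bigl(S(x_j)S(x_{j+1})\bigr)=-\sum_r(-1)^r\,x_j\frown_r x_{j+1}.
\]
Move $C$ to the other side of the trace in \eqref{eq:four} and use
\eqref{eq:diagram}.
The left side of \eqref{eq:four} becomes
\[
-\sum_{\varpi\in\Pi}\mathrm{wt}(\varpi)\sum_{j=1}^4(-1)^{r_j(\varpi)} .
\]

Fix $\varpi$.
A chord between $x_1$ and $x_3$ would cross a chord between $x_2$ and $x_4$,
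so at least one of these two kinds is absent.
After rotating the labels, assume that no chord joins $x_2$ to $x_4$.
Then $r_1+r_2=k_2$ and $r_3+r_4=k_4$ are odd, and the inner sum is zero.
\end{proof}

\subsection{The trace norm estimate}

We bound $\|Sx\|_1$ through the resolvent of $Sx$, as was done for elements
of degree one in \cite[Lemma~3.24]{WW}.
Lemma~\ref{lem:four} takes the place of the Dyson equation used there.

\begin{theorem}\label{thm:S}
For all tracial algebras $\cB,\cD$ and all $m\ge1$,
\[
\|Sx\|_1\le\frac2\pi\|x\|_\infty\qquad(x\in\cB\vt\cF_m(\cD)).
\]
\end{theorem}

\begin{proof}
Let $\|x\|_\infty\le1$.
Since $S$ is bounded on $L^2$, Kaplansky's density theorem allows us to take
$x\in\cB\odot\cP$.
Replacing $x$ by its odd part does not change $Sx$.
By \eqref{eq:dilation}, with $M_2(\cB)$ in place of $\cB$, we may also take
$x=x^*$.
Then $z=Sx$ is an odd self-adjoint element of $\cB\odot\cP$, and $Sz=x$.

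Let $f$ be an odd real polynomial.
Put $y=f(z)$ and $w=zy=yz$.
Both are self-adjoint, $y$ is odd, and $w$ is even.
Lemma~\ref{lem:four} for the quadruple $(z,y,z,y)$ reads
\[
2\tau\bigl(x\,S(y)\,C(w)\bigr)+2\tau\bigl(S(y)\,x\,C(w)\bigr)=0 .
\]
The two traces are complex conjugates, so $\re\tau(x\,S(y)\,C(w))=0$.
Moreover $\tau(x\,S(y))=\tau(zy)=\tau(w)$ and $C(1)=1$.
Since $S$ and $C$ are contractions on $L^2$, we obtain for every $t>0$
\begin{equation}\label{eq:key}
\tau(w)=\re\tau\bigl(x\,S(y)\,C(1-(1+t)w)\bigr)
\le\|y\|_2\,\|1-(1+t)w\|_2 .
\end{equation}
By uniform approximation on $[-\|z\|_\infty,\|z\|_\infty]$, the inequality
between the outer terms holds for every odd continuous real function $f$.
We choose
\[
y=\frac{z}{t^2+z^2},\qquad w=\frac{z^2}{t^2+z^2},\qquad
\text{so that}\quad t^2y^2+w^2=w .
\]
Multiply \eqref{eq:key} by $2t(1+t)$ and use $2ab\le a^2+b^2$.
This gives
\begin{align*}
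2t(1+t)\tau(w)&\le t^2(1+t)^2\|y\|_2^2+\|1-(1+t)w\|_2^2\\
&=1-2(1+t)\tau(w)+(1+t)^2\tau(w).
\end{align*}
After rearranging,
\begin{equation}\label{eq:resolvent}
\tau\Bigl(\frac{z^2}{t^2+z^2}\Bigr)\le\frac1{(1+t)^2}\qquad(t>0).
\end{equation}
Finally, $|r|=\frac2\pi\int_0^\infty r^2(t^2+r^2)^{-1}dt$ for real $r$.
Therefore
\[
\|z\|_1\le\frac2\pi\int_0^\infty\frac{dt}{(1+t)^2}=\frac2\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra generated by $\cN$ and $s$ is $\cF_1(\cN)$.
The map $\Phi$ is a bimodular contraction on $L^2(\cM)$ that fixes $s$, so
$\|\Phi\|_{2\to2}=1$.
Theorem~\ref{thm:S} gives $\|\Phi\|_{\infty\to1}\le2/\pi$.
Theorem~\ref{thm:upper} shows that equality holds and that
$\KNM{\cN}{\cM}=\pi/2$.

It remains to recall why $\cN\subset\cF_1(\cN)$ is irreducible.
Take a Haar unitary $u\in\cN$.
On a summand of \eqref{eq:fock} with $k\ge1$, left and right multiplication
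act on different tensor legs.
Since $u^n\to0$ weakly, conjugation by $u^n$ tends weakly to zero on that
summand.
Every $\cN$-central vector therefore lies in $L^2(\cN)$, and so is a scalar.
\end{proof}

\begin{remark}
An extremal element can be written down.
Put $s=2\cos\theta$, where $\theta$ has density $\frac2\pi\sin^2\theta$ on
$[0,\pi]$.
The Wick word of degree $k$ in $s$ is $\sin((k+1)\theta)/\sin\theta$.
Since
$\sin((2k+2)(\frac\pi2-\theta))=(-1)^k\sin((2k+2)\theta)$, the map $S$ acts on
odd functions of $s$ by
\[
(Sf)(\theta)=f(\tfrac\pi2-\theta)\cot\theta\qquad(0<\theta<\tfrac\pi2).
\]
Thus $S(\sgn s)=s(4-s^2)^{-1/2}$, whose trace norm is
$\frac4\pi\int_0^{\pi/2}\sin\theta\cos\theta\,d\theta=\frac2\pi$.
\end{remark}

\section{Sharp Grothendieck constant for finite-index inclusions}

In this section, we show that finite index does not lower the constant.

\begin{theorem}\label{thm:finite}
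Let $\cQ$ be the hyperfinite $\mathrm{II}_1$ factor and let $0<\varepsilon<1$.
There are an integer $m$ and a finite group $F$ with an action of $\Sym_m$
such that, for every outer action of $F\rtimes\Sym_m$ on $\cQ$, the inclusion
\[
\cN=\cQ^{\Sym_m}\subset\cM=\cQ\rtimes F
\]
is irreducible, has finite index and finite depth, and satisfies
\[
\KNM{\cN}{\cM}\ge\frac{1-\varepsilon}{2/\pi+\varepsilon}.
\]
Consequently, $\KIf=\pi/2$.
\end{theorem}

We shall replace the $m$ semicircular variables by $n$ weighted free
symmetries, each assigned to a random variable index in $[m]$.
The essential point is that $n$ does not depend on $m$.
For large $m$ the assigned indices are then distinct with high probability,
and the randomness can be supplied by $\Sym_m$.

\subsection{A Taylor bound and a derivation}

Let $\phi(t)=\Ex|t+Z|$, where $Z$ is a standard real Gaussian variable, and
let $\psi(t)=\min(|t|,|t|^3)$.
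Then
\begin{equation}\label{eq:phi}
|t|\le\phi(t)\le|t|+1,\qquad|\phi'|\le1,\qquad
\phi''(t)=\frac1\pi\int_{\bR}e^{-\xi^2/2}e^{i\xi t}\,d\xi>0 .
\end{equation}
For a $C^1$ function $f$, let
$f[a,b]=\int_0^1f'(\theta a+(1-\theta)b)\,d\theta$ be its divided difference.
Let $\mathsf L_h$ and $\mathsf R_h$ denote left and right multiplication by
$h$.
For self-adjoint elements $h,x,y$ of a tracial algebra, put
\begin{equation}\label{eq:Q}
Q_h(x,y)=\frac12\bigl\langle x,\phi'[\mathsf L_h,\mathsf R_h]y\bigr\rangle
=\frac1{2\pi}\int_{\bR}\int_0^1e^{-\xi^2/2}\,
\tau\bigl(xe^{i\theta\xi h}ye^{i(1-\theta)\xi h}\bigr)\,d\theta\,d\xi .
\end{equation}
This real symmetric form is positive semidefinite because $\phi$ is convex.
We write $Q_h(y)=Q_h(y,y)$.
The first two derivatives of $u\mapsto\tau(\phi(h+uy))$ are
$\tau(\phi'(h+uy)y)$ and $2Q_{h+uy}(y)$.

\begin{lemma}\label{lem:taylor}
For self-adjoint $h,y$ in a tracial algebra,
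\[
\tau(\phi(h+y))-\tau(\phi(h))-\tau(\phi'(h)y)\le Q_h(y)+3\tau(\psi(y)).
\]
\end{lemma}

\begin{proof}
Duhamel's formula gives $\|e^{ia}-e^{ib}\|_3\le\|a-b\|_3$ for self-adjoint
$a,b$.
By \eqref{eq:Q} and H\"older's inequality, for self-adjoint $x,y$,
\[
|Q_h(x,y)|\le\tfrac12\|x\|_1\|y\|_\infty,\qquad
|Q_{h+x}(y)-Q_h(y)|\le\|x\|_3\|y\|_3^2 .
\]
Denote the left side of the lemma by $\Delta(y)$.
Put $y_0=y1_{[-1,1]}(y)$ and $y_1=y-y_0$.
Since $|\phi'|\le1$, we have $\Delta(y)\le\Delta(y_0)+2\|y_1\|_1$.
Taylor's formula gives
\[
\Delta(y_0)=2\int_0^1(1-u)Q_{h+uy_0}(y_0)\,du\le Q_h(y_0)+\|y_0\|_3^3 .
\]
Positivity of $Q_h$ gives
$Q_h(y_0)\le Q_h(y)-2Q_h(y_1,y_0)\le Q_h(y)+\|y_1\|_1$.
Combine these estimates with $\tau(\psi(y))=\|y_0\|_3^3+\|y_1\|_1$.
\end{proof}

Now let $\cD$ be the group von Neumann algebra of $\bZ_2*\bZ_2*\cdots$, with
generators $v_1,v_2,\ldots$.
These are free self-adjoint unitaries of trace zero.
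Let $\cP^{(n)}\subset\cB\vt\cF_m(\cD)$ be the $*$-algebra generated by $\cB$,
by $s_1,\ldots,s_m$, and by $v_1,\ldots,v_n$.
The Wick words whose coefficients are group elements are orthonormal, and
they equal the corresponding monomials up to terms of lower degree.
So the only algebraic relations among the $s_i$ and $v_j$ are $v_j^2=1$.
We can therefore define adjoint-preserving derivations of
$\bigcup_n\cP^{(n)}$ by
\[
\partial_{i,j}(s_l)=\delta_{i,l}v_j,\qquad
\partial_{i,j}(v_l)=0,\qquad\partial_{i,j}(\cB)=0 .
\]
They are a form of Voiculescu's free difference quotients \cite{Voi98}, and
the next lemma collects their usual properties.

\begin{lemma}\label{lem:derivation}
Let $j>n$, write $\partial_i=\partial_{i,j}$, and let $x,h\in\cP^{(n)}$.
\begin{enumerate}
\item On a Wick word $[a_0,i_1,\ldots,i_k,a_k]$ with coefficients in the
algebra generated by $v_1,\ldots,v_n$, the map $\partial_i$ gives the sum,
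over all $q$ with $i_q=i$, of the Wick words obtained by replacing
$a_{q-1},i_q,a_q$ with the single coefficient $a_{q-1}v_ja_q$.
In particular, $\partial_i\Gamma_\rho x=\rho\,\Gamma_\rho\partial_ix$.
\item $\sum_i\langle\partial_ix,\partial_ih\rangle=\langle x,\Num h\rangle$.
\item If $h=h^*$, then $\tau(\phi'(h)\partial_ih)=0$ and
$\tau(\phi'(h)\Num h)=2\sum_iQ_h(\partial_ih)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction on $k$ using \eqref{eq:recursion} gives
\begin{equation}\label{eq:partial}
\partial_i[a_0,i_1,\ldots,i_k,a_k]
=\sum_{q:\,i_q=i}[a_0,i_1,\ldots,a_{q-1}]\,v_j\,[a_q,i_{q+1},\ldots,a_k].
\end{equation}
Since $\tau(a_{q-1}v_ja_q)=0$, only the term $r=0$ of \eqref{eq:product}
survives in each summand.
This proves (1).

For (2), it suffices to treat two Wick words with $\cB=\bC$.
If $a,a',b,b'$ lie in an algebra free from $v_j$, then
$\langle av_jb,a'v_jb'\rangle=\langle a,a'\rangle\langle b,b'\rangle$.
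Hence two summands of \eqref{eq:partial}, one from each word, are orthogonal
unless the degrees $k$ and the positions $q$ agree.
After summing over $i$, each of the $k$ positions contributes
$\langle x,h\rangle$.

The first identity in (3) holds because the automorphism $v_j\mapsto-v_j$
fixes $h$ and changes the sign of $\partial_ih$.
For a real polynomial $f$, the Leibniz rule gives
$\partial_if(h)=f[\mathsf L_h,\mathsf R_h]\partial_ih$.
By (2),
\[
\tau(f(h)\Num h)=\sum_i
\bigl\langle\partial_ih,f[\mathsf L_h,\mathsf R_h]\partial_ih\bigr\rangle .
\]
Let $f$ tend to $\phi'$ in $C^1([-\|h\|_\infty,\|h\|_\infty])$.
\end{proof}

\subsection{Comparison with a Poisson model}

Let $p=\sum_Ia_I\otimes w_I\in\cP^{(0)}$ have degree at most $L$.
For $c\in(0,\infty)^n$ and $\omega\in[m]^n$, define
\begin{equation}\label{eq:sample}
p_{c,\omega}=\sum_Jm^{|J|/2}\,c_J\,a_{\omega(J)}\otimes v_J .
\end{equation}
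Here $J=(j_1,\ldots,j_k)$ runs over the lists of distinct elements of $[n]$
with $0\le|J|=k\le L$, and
\[
c_J=c_{j_1}\cdots c_{j_k},\qquad v_J=v_{j_1}\cdots v_{j_k},\qquad
\omega(J)=(\omega_{j_1},\ldots,\omega_{j_k}).
\]

We choose the weights so that their variance is spread evenly over many
scales.
The embezzling states of van Dam--Hayden \cite{vDH}, applied to Grothendieck
inequalities by Regev--Vidick \cite{RV14}, rest on the same device.
Fix integers $R,\kappa\ge1$ and put
\[
\lambda_r=4^r\kappa,\qquad\beta_r=(R\lambda_r)^{-1/2}\quad(1\le r\le R),
\qquad\lambda=\sum_{r=1}^R\lambda_r .
\]
Let $c_1,\omega_1,c_2,\omega_2,\ldots$ be independent, where $c_j=\beta_r$
with probability $\lambda_r/\lambda$ and $\omega_j$ is uniform on $[m]$.
Since $\beta_{r+1}=\beta_r/2$, summing two geometric series gives, for real
$u\ne0$,
\begin{equation}\label{eq:scales}
\lambda\,\Ex c_1^2=1,\qquad
\lambda\,\Ex\psi(c_1u)
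=\frac{u^2}R\sum_{r=1}^R\min\Bigl(\beta_r|u|,\frac1{\beta_r|u|}\Bigr)
\le\frac{4u^2}R .
\end{equation}

\begin{proposition}\label{prop:poisson}
Let $n$ be a Poisson variable of mean $\lambda$, independent of the $c_j$ and
$\omega_j$, and put $c=(c_j)_{j\le n}$, $\omega=(\omega_j)_{j\le n}$.
For all $m$, all $\cB$, and all $p\in\cP^{(0)}$ of degree at most $L$,
\[
\Ex\|p_{c,\omega}\|_1\le\|p\|_1+7\sqrt{L/R}\,\|p\|_2 .
\]
\end{proposition}

\begin{proof}
The map $p\mapsto p_{c,\omega}$ preserves adjoints, so by \eqref{eq:dilation}
we may assume $p=p^*$.
We use a continuous form of Lindeberg's replacement method.
Define random self-adjoint elements $x_l\in\cP^{(l)}$ by
\[
x_0=p,\qquad x_l=x_{l-1}+\sqrt m\,c_l\,\partial_{\omega_l,l}\,x_{l-1}.
\]
By Lemma~\ref{lem:derivation}(1), a term of degree zero arises when each
letter $i_q$ of a word $w_I$ has been replaced by some $v_j$ with
$\omega_j=i_q$, no $j$ being used twice.
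Thus $P_0x_n=p_{c,\omega}$.
For $0\le t\le1$, let $n_t$ be an independent Poisson variable of mean
$\lambda t$, and put
\[
u_l(t)=\Ex\,\tau\bigl(\phi(\Gamma_{\sqrt{1-t}}\,x_l)\bigr),\qquad
U(t)=\Ex\,u_{n_t}(t)=\sum_{l\ge0}e^{-\lambda t}\frac{(\lambda t)^l}{l!}u_l(t).
\]
Then $U(0)=\tau(\phi(p))$ and $U(1)=\Ex\,\tau(\phi(p_{c,\omega}))$.
The homogeneous components of $x_l$ have operator norm $O((1+l)^L)$.
Hence $U$ is continuous on $[0,1]$, and for $0<t<1$ termwise differentiation
gives
\begin{equation}\label{eq:Uprime}
U'(t)=\sum_{l\ge0}e^{-\lambda t}\frac{(\lambda t)^l}{l!}
\Bigl(u_l'(t)+\lambda\bigl(u_{l+1}(t)-u_l(t)\bigr)\Bigr).
\end{equation}

\emph{Cancellation of the quadratic terms.}
Fix $l$ and $0<t<1$.
Put $h=\Gamma_{\sqrt{1-t}}\,x_l$ and $y_i=(1-t)^{-1/2}\partial_{i,l+1}h$.
Since $dh/dt=-\Num h/(2(1-t))$, Lemma~\ref{lem:derivation}(3) yields
\[
u_l'(t)=-\Ex\sum_iQ_h(y_i).
\]
By Lemma~\ref{lem:derivation}(1),
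$\Gamma_{\sqrt{1-t}}\,x_{l+1}=h+\sqrt m\,c_{l+1}y_{\omega_{l+1}}$.
Apply Lemma~\ref{lem:taylor} to this sum.
The linear term vanishes by Lemma~\ref{lem:derivation}(3).
The pair $(c_{l+1},\omega_{l+1})$ is independent of $h$ and the $y_i$, so
\eqref{eq:scales} gives
\[
\lambda\bigl(u_{l+1}(t)-u_l(t)\bigr)
\le\Ex\sum_iQ_h(y_i)+\frac{12}R\,\Ex\sum_i\|y_i\|_2^2 .
\]
Insert these two relations in \eqref{eq:Uprime} and use
Lemma~\ref{lem:derivation}(2).
With $h_t=\Gamma_{\sqrt{1-t}}\,x_{n_t}$, we obtain
\begin{equation}\label{eq:Ubound}
U'(t)\le\frac{12}{R}\cdot\frac{\Ex\langle h_t,\Num h_t\rangle}{1-t} .
\end{equation}

\emph{The remaining term.}
Expand $x_l=\sum_{k\le L}\sum_{A\subset[l]}x_{A,k}$, where $x_{A,k}$ is
obtained from $P_kp$ by applying $\sqrt m\,c_j\partial_{\omega_j,j}$ for
$j\in A$ in increasing order.
Put $a=|A|$; the term is zero if $a>k$.
The Wick words in $x_{A,k}$ have degree $k-a$, and their coefficients contain
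exactly the generators $v_j$ with $j\in A$, once each.
So the $x_{A,k}$ are mutually orthogonal.
Repeated use of Lemma~\ref{lem:derivation}(2) and \eqref{eq:scales} gives
\[
\Ex\|x_{A,k}\|_2^2=\lambda^{-a}\frac{k!}{(k-a)!}\|P_kp\|_2^2 .
\]
Since $\Ex\binom{n_t}a=(\lambda t)^a/a!$, it follows that
\[
\frac{\Ex\langle h_t,\Num h_t\rangle}{1-t}
=\sum_{k\le L}\sum_{a<k}\binom ka(k-a)t^a(1-t)^{k-a-1}\|P_kp\|_2^2
=\sum_{k\le L}k\|P_kp\|_2^2\le L\|p\|_2^2 .
\]
Integrating \eqref{eq:Ubound} and using \eqref{eq:phi}, we find
$\Ex\|p_{c,\omega}\|_1\le\|p\|_1+1+12L\|p\|_2^2/R$.
Apply this to $\alpha p$, divide by $\alpha$, and minimize over $\alpha>0$.
The error becomes $2\sqrt{12L/R}\,\|p\|_2\le7\sqrt{L/R}\,\|p\|_2$.
\end{proof}

\subsection{A finite-dimensional model}

Suppose that $n\le m$ and $c\in(0,\infty)^n$.
Let $F$ be a finite group generated by involutions $g_1,\ldots,g_m$, on which
$\Sym_m$ acts by automorphisms permuting the generators.
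Groups of this kind also appear in \cite[Proposition~3.22]{WW}.
Let $\cA$ be the algebra of functions from $\Sym_m$ to $\bC[F]$, with the
uniform average of the canonical group trace.
For $p=\sum_Ia_I\otimes w_I$ of degree at most $L$, define
$\iota(p)\in\cB\otimes\cA$ by
\[
\iota(p)(\sigma)=\sum_Jm^{|J|/2}\,c_J\,a_{\sigma(J)}\otimes g_J
\qquad(\sigma\in\Sym_m),
\]
with the conventions of \eqref{eq:sample}.
This is the amplification by $\id_\cB$ of the map $\iota$ for $\cB=\bC$.
Put
\begin{equation}\label{eq:X}
\gamma=\sum_{j=1}^nc_j^2,\qquad
X_i(\sigma)=\gamma^{-1/2}\sum_{j\le n:\ \sigma(j)=i}c_jg_j\qquad(i\in[m]).
\end{equation}
The last sum has at most one term, so $X_i=X_i^*$ and $\sum_iX_i^2=1$.

\begin{lemma}\label{lem:model}
Let $L\ge1$ and $0<\eta<1$.
One can choose $n,m,c,F$ so that $1-\eta\le\gamma\le1$, the elements $g_J$
with $|J|\le L$ are distinct, and
\[
\|\iota(p)\|_1\le(1-\eta)^{-2}\bigl(\|p\|_1+2\eta\|p\|_2\bigr)
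\]
for every $\cB$ and every $p\in\cP^{(0)}$ of degree at most $L$.
\end{lemma}

\begin{proof}
\emph{The weights.}
Take $R$ with $7\sqrt{L/R}\le\eta$.
Let $c$ be the deterministic list with $\lceil(1-\eta)\lambda_r\rceil$ copies
of $\beta_r$ for each $r$, and let $n$ be its length.
Then $1-\eta\le\gamma\le1$.
In the random list of Proposition~\ref{prop:poisson}, the number of copies of
$\beta_r$ is Poisson with mean $\lambda_r$.
By Chebyshev's inequality, we may take $\kappa$ so large that, with
probability at least $1-\eta$, the random list contains $c$ up to order.

On this event select such a sublist by a rule depending only on the weights.
The conditional expectation onto the algebra generated by $\cB$ and the
selected $v_j$ deletes every term of \eqref{eq:sample} that involves another
generator, and it contracts the trace norm.
The selected $\omega_j$ are still independent and uniform.
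After relabeling the generators, Proposition~\ref{prop:poisson} gives
\[
(1-\eta)\,\Ex\|p_{c,\omega}\|_1\le\|p\|_1+\eta\|p\|_2 ,
\]
where now $c$ is fixed and $\omega$ is uniform on $[m]^n$.

\emph{The indices.}
The choices so far do not depend on $m$.
Take $m\ge n^2/\eta$.
Then $\omega$ is injective with probability at least $1-\eta$.
Conditioned on this event, it is distributed as the restriction to $[n]$ of a
uniform $\sigma\in\Sym_m$.
Hence
\begin{equation}\label{eq:perm}
\frac1{m!}\sum_{\sigma\in\Sym_m}\|p_{c,\sigma}\|_1
\le(1-\eta)^{-2}\bigl(\|p\|_1+\eta\|p\|_2\bigr).
\end{equation}

\emph{The group.}
Normalize $\|p\|_2=1$ and fix $\sigma$.
Write $p_{c,\sigma}=\sum_Jb_J\otimes v_J$, so that
$\iota(p)(\sigma)=\sum_Jb_J\otimes g_J$.
The number of terms and the norms $\|b_J\|_2$ are at most a constant $D$
depending only on $m,n,L$.
Put $T=4D^3/\eta$ and replace $b_J$ by $b_J1_{[0,T]}(|b_J|)$.
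Each coefficient moves by at most $D^2/T$ in trace norm, so each of the two
sums moves by at most $\eta/4$.
The truncated sums $Y$ and $Y'$ have operator norm at most $DT$.

Choose a nonconstant real polynomial $f$ with $|f(t^2)-t|\le\eta/4$ on
$[0,DT]$.
Suppose that no nonempty reduced word of length at most $2L\deg f$ in the
involutions $g_i$ is trivial in $F$.
Then the $g_J$ are distinct and $\tau(f(Y^*Y))=\tau(f(Y'^*Y'))$.
It follows that $\|\iota(p)(\sigma)\|_1\le\|p_{c,\sigma}\|_1+\eta$, and
\eqref{eq:perm} gives the required estimate.

The condition on $F$ does not involve $\cB$, $p$, or $\sigma$.
To meet it, use the residual finiteness of the free product of $m$ copies of
$\bZ_2$ to find a normal subgroup of finite index avoiding these finitely
many words.
Let $F$ be the quotient by the intersection of its images under $\Sym_m$.
\end{proof}

\begin{proposition}\label{prop:finite}
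Let $0<\varepsilon<1$.
There are $n,m,c,F$ as above, a self-adjoint operator $\Psi$ on $L^2(\cA)$,
and a number $\mu\ge1-\varepsilon$ such that $\Psi(X_i)=\mu X_i$ for all $i$
and
\[
\|\id_{\cB}\otimes\Psi\|_{\infty\to1}\le\frac2\pi+\varepsilon
\]
for every tracial algebra $\cB$.
\end{proposition}

\begin{proof}
Let $0<\eta<1$, put $\rho=1-\eta$, and choose $L$ with $\rho^L\le\eta$.
Take the model of Lemma~\ref{lem:model} and set
\[
V=\iota\circ\sum_{k=0}^L\rho^kP_k:L^2(\cF_m(\bC))\to L^2(\cA),\qquad
\Psi=VSV^* .
\]
Since the $g_J$ are distinct, $\langle X_i,X_l\rangle=\delta_{i,l}/m$, and
$Vw_I$ is orthogonal to every $X_i$ when $|I|\ne1$.
Also $Vs_i=\rho\sqrt{m\gamma}\,X_i$.
Hence $V^*X_i=\rho\sqrt{\gamma/m}\,s_i$, and $\Psi(X_i)=\mu X_i$ with
$\mu=\rho^2\gamma\ge(1-\eta)^3$.

We suppress $\id_\cB$ in the rest of the proof.
For $p\in\cB\vt\cF_m(\bC)$, the element $\sum_{k\le L}\rho^kP_kp$ lies in
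$\cP^{(0)}$ and is within $\eta\|p\|_2$ of $\Gamma_\rho p$ in $L^2$.
Lemma~\ref{lem:model} and \eqref{eq:OU} give
\[
\|Vp\|_1\le\rho^{-2}\bigl(\|p\|_1+3\eta\|p\|_2\bigr).
\]
Let $x\in\cB\otimes\cA$ be a contraction.
Write $z=\rho^2V^*x\in\cP^{(0)}$ in polar form $z=u|z|$, and take
$p=u(|z|-1)_+$.
Then
\[
\|p\|_1+\|p\|_2^2=\langle p,z\rangle=\rho^2\langle Vp,x\rangle
\le\|p\|_1+3\eta\|p\|_2 .
\]
So $z$ is within $3\eta$ in $L^2$ of the contraction $z-p$.
Apply this to two contractions $x,y$.
By Theorem~\ref{thm:S} and $\|S\|_{2\to2}=1$,
\[
|\langle y,\Psi x\rangle|=|\langle V^*y,SV^*x\rangle|
\le(1-\eta)^{-4}\Bigl(\frac2\pi+6\eta+9\eta^2\Bigr).
\]
A sufficiently small $\eta$ gives both assertions.
\end{proof}

\subsection{Passage to subfactors}

We use the following theorem of Bisch and Haagerup \cite{BH}.
If finite groups $H$ and $K$ act outerly on $\cQ$, then
$\cQ^H\subset\cQ\rtimes K$ has index $|H||K|$.
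It is irreducible exactly when $H$ and $K$ meet trivially in
$\operatorname{Out}(\cQ)$, and it has finite depth exactly when they generate
a finite subgroup of $\operatorname{Out}(\cQ)$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take the data of Proposition~\ref{prop:finite}.
Like every finite group, $F\rtimes\Sym_m$ has an outer action on $\cQ$.
For any such action, the theorem just quoted shows that $\cN\subset\cM$ is
irreducible, of index $m!\,|F|$, and of finite depth.

Let $u_g$ be the canonical unitaries of $\cQ\rtimes(F\rtimes\Sym_m)$.
For $\sigma\in\Sym_m$, conjugation by $u_\sigma$ restricts to an automorphism
$\alpha_\sigma$ of $\cM$.
It fixes $\cN$ pointwise and sends $u_{g_j}$ to $u_{g_{\sigma(j)}}$.
Define $\Theta:\cM\to\cM\otimes\cA$ by
\[
\Theta\Bigl(\sum_{g\in F}a_gu_g\Bigr)(\sigma)
=\sum_{g\in F}\alpha_\sigma(a_gu_g)\otimes g\qquad(a_g\in\cQ).
\]
This is a unital trace-preserving $*$-homomorphism with $\Theta(a)=a\otimes1$
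for $a\in\cN$.
It extends to an $\cN$-bimodular isometry of the $L^2$ spaces.
Thus
\[
\Phi=\Theta^*(\id_{\cM}\otimes\Psi)\Theta
\]
is an $\cN$-bimodule map.
Since $\Theta$ sends contractions to contractions,
$\|\Phi\|_{\infty\to1}\le2/\pi+\varepsilon$.

For the unit vector $x=\gamma^{-1/2}\sum_{j\le n}c_ju_{g_j}$, formula
\eqref{eq:X} gives $\Theta(x)=\sum_iu_{g_i}\otimes X_i$.
Therefore $\Phi(x)=\mu x$ and $\|\Phi\|_{2\to2}\ge1-\varepsilon$.
This proves the lower bound for $\KNM{\cN}{\cM}$.
Letting $\varepsilon\to0$ and using Theorem~\ref{thm:upper}, we get
$\KIf=\pi/2$.
\end{proof}

\begin{remark}
No inclusion of finite index attains $\pi/2$, by \cite[Corollary~3.16]{WW}.
For the intermediate factor $\cQ$ in Theorem~\ref{thm:finite}, one has
$\KNM{\cQ}{\cM}=1$ and $\KNM{\cN}{\cQ}<1.405$ by
\cite[Theorems~4.1 and~4.6]{WW}.
So the constant of a composite inclusion can exceed the product of the
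constants of its two steps.
\end{remark}

\section{A sharp Grothendieck inequality for matrix algebras}

For a linear map $\Phi:M_d\to M_d$, with normalized traces throughout, put
\begin{align*}
\|\Phi\|_{\mathrm{tb}}&=\sup_{k\ge1}\|\id_{M_k}\otimes\Phi\|_{\infty\to1},\\
\|\Phi\|_{\mathrm{nc}}&=\sup\Bigl\{\Bigl|\sum_j\langle y_j,\Phi(x_j)\rangle\Bigr|:
\ \sum_jx_j^*x_j,\ \sum_jx_jx_j^*,\ \sum_jy_j^*y_j,\ \sum_jy_jy_j^*\le1\Bigr\},
\end{align*}
where the lists are finite.
The first quantity is Blecher's tracially bounded norm \cite{Ble} of the form
$\tau(y\Phi(x))$.
For the quantum XOR games of Regev--Vidick \cite{RV15}, the two norms give
the maximally entangled bias and its semidefinite relaxation.
Haagerup's inequality \cite{Haa85} implies
$\|\Phi\|_{\mathrm{nc}}\le2\|\Phi\|_{\mathrm{tb}}$, and the norms differ in
general by \cite{HI}.
In the next theorem, the upper bound adapts the unitary tests of
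\cite[Theorem~3.1]{WW}, and optimality comes from
Proposition~\ref{prop:finite}.

\begin{theorem}\label{thm:matrix}
Every linear map $\Phi:M_d\to M_d$ satisfies
\[
\|\Phi\|_{\mathrm{nc}}\le\frac\pi2\,\|\Phi\|_{\mathrm{tb}},
\]
and $\pi/2$ is the least constant valid for all $d$.
\end{theorem}

\begin{proof}
The objective and the constraints in $\Lambda=\|\Phi\|_{\mathrm{nc}}$ depend
only on the Gram matrix of the $2d^2$ vectors of entries of the two lists.
So lists of length $2d^2$ suffice, and the supremum is attained.
Take lists with $\sum_j\langle y_j,\Phi(x_j)\rangle=\Lambda$.

As in \cite{NRV}, we can arrange that all four sums of squares equal $1$.
Indeed, $e=1-\sum_jx_jx_j^*$ and $f=1-\sum_jx_j^*x_j$ have the same
unnormalized trace $t$.
If $t>0$, append the matrices $t^{-1/2}e^{1/2}e_{kl}f^{1/2}$ to the first
list, where the $e_{kl}$ are matrix units, and append zeros to the second.
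Then do the same with the two lists exchanged.

With $(y_j)$ fixed, $(x_j)$ maximizes a real linear functional under two
convex matrix inequalities, both strict at zero.
The Lagrange multiplier theorem gives $a,b\ge0$ in $M_d$ with
$\Phi^*(y_j)=ax_j+x_jb$ for all $j$.
Pairing with $x_j$ and summing shows that $\tau(a+b)=\Lambda$.
In the same way, $\Phi(x_j)=a'y_j+y_jb'$ with $a',b'\ge0$ and
$\tau(a'+b')=\Lambda$.

Let $(z_j)$ be $*$-free circular elements of variance one, generating a
tracial algebra $\cB$.
Put $X=\sum_jz_j\otimes x_j$ and $Y=\sum_jz_j\otimes y_j$.
In the Wick expansions of $\bE_{M_d}((X^*X)^k)$ and $\bE_{M_d}((XX^*)^k)$,
every noncrossing pairing contributes $1$, as one sees by removing adjacent
pairs successively.
Both moments are therefore the $k$th Catalan number.
Hence $\|X\|_\infty=2$ and, for continuous $\varphi$,
\[
\bE_{M_d}(\varphi(|X|))=\bE_{M_d}(\varphi(|X^*|))
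=\frac1\pi\int_0^2\varphi(r)\sqrt{4-r^2}\,dr .
\]
Write $X=U|X|$ with $U$ unitary and put $G_X=U(1-|X|^2/4)^{1/2}$.
The elements $U_\pm=X/2\pm iG_X$ are unitaries, and
\[
\bE_{M_d}(X^*G_X)=\bE_{M_d}(G_XX^*)
=\frac1{2\pi}\int_0^2r(4-r^2)\,dr=\frac2\pi .
\]
Define $G_Y$ and $V_\pm=Y/2\pm iG_Y$ likewise, and write $\Phi$ for
$\id_\cB\otimes\Phi$.
Then
\[
\langle Y,\Phi(G_X)\rangle=\langle aX+Xb,G_X\rangle
=\tau(aG_XX^*)+\tau(bX^*G_X)=\frac{2\Lambda}\pi ,
\]
and similarly $\langle G_Y,\Phi(X)\rangle=2\Lambda/\pi$.
It follows that
\[
\langle V_-,\Phi(U_+)\rangle-\langle V_+,\Phi(U_-)\rangle
=i\langle Y,\Phi(G_X)\rangle+i\langle G_Y,\Phi(X)\rangle
=\frac{4i\Lambda}\pi .
\]
So $\|\id_\cB\otimes\Phi\|_{\infty\to1}\ge2\Lambda/\pi$.
The algebra $\cB$ has a trace-preserving embedding in a tracial ultraproduct
of matrix algebras \cite{Voi91}, and contractions in $\cB\otimes M_d$ lift to
sequences of matrix contractions.
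Thus $\|\id_\cB\otimes\Phi\|_{\infty\to1}\le\|\Phi\|_{\mathrm{tb}}$, which
proves the inequality.

For optimality, take $\cA$ and $\Psi$ from Proposition~\ref{prop:finite}.
The regular representation on $\ell^2(\Sym_m\times F)$ embeds $\cA$ in $M_d$
with $d=m!\,|F|$ and preserves the trace.
The map $\Phi=\Psi\,\bE_{\cA}$ has
$\|\Phi\|_{\mathrm{tb}}\le2/\pi+\varepsilon$.
Since $\sum_iX_i^2=1$, the lists $x_i=y_i=X_i$ give
$\|\Phi\|_{\mathrm{nc}}\ge\mu\ge1-\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} D.~Bisch and U.~Haagerup,
Composition of subfactors: new examples of infinite depth subfactors,
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 29 (1996), 329--383.

\bibitem{Ble} D.~P.~Blecher,
Tracially completely bounded multilinear maps on $C^*$-algebras,
\emph{J. London Math. Soc. (2)} 39 (1989), 514--524.

\bibitem{BMMN} M.~Braverman, K.~Makarychev, Y.~Makarychev, and A.~Naor,
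The Grothendieck constant is strictly smaller than Krivine's bound,
\emph{Forum Math. Pi} 1 (2013), e4.

\bibitem{vDH} W.~van Dam and P.~Hayden,
Universal entanglement transformations without communication,
\emph{Phys. Rev. A} 67 (2003), 060302.

\bibitem{Gro53} A.~Grothendieck,
R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques,
\emph{Bol. Soc. Mat. S\~ao Paulo} 8 (1953), 1--79.

\bibitem{Haa85} U.~Haagerup,
The Grothendieck inequality for bilinear forms on $C^*$-algebras,
\emph{Adv. Math.} 56 (1985), 93--116.

\bibitem{Haa87} U.~Haagerup,
A new upper bound for the complex Grothendieck constant,
\emph{Israel J. Math.} 60 (1987), 199--224.

\bibitem{HI} U.~Haagerup and T.~Itoh,
Grothendieck type norms for bilinear forms on $C^*$-algebras,
\emph{J. Operator Theory} 34 (1995), 263--283.

\bibitem{HJM} S.~Heilman, C.~Jones, and G.~Malavolta,
Sharper bounds for the complex Grothendieck constant,
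arXiv:2609.25462, 2026.

\bibitem{JM} C.~Jones and G.~Malavolta,
The Grothendieck constant is strictly larger than Davie--Reeds' bound,
arXiv:2603.30039, 2026.

\bibitem{Kri77} J.-L.~Krivine,
Sur la constante de Grothendieck,
\emph{C. R. Acad. Sci. Paris S\'er. A-B} 284 (1977), A445--A446.

\bibitem{NRV} A.~Naor, O.~Regev, and T.~Vidick,
Efficient rounding for the noncommutative Grothendieck inequality,
\emph{Theory Comput.} 10 (2014), 257--295.

\bibitem{NS} A.~Nica and R.~Speicher,
\emph{Lectures on the Combinatorics of Free Probability},
Cambridge University Press, 2006.

\bibitem{Pis78} G.~Pisier,
Grothendieck's theorem for noncommutative $C^*$-algebras, with an appendix on
Grothendieck's constants,
\emph{J. Funct. Anal.} 29 (1978), 397--415.

\bibitem{RV14} O.~Regev and T.~Vidick,
Elementary proofs of Grothendieck theorems for completely bounded norms,
\emph{J. Operator Theory} 71 (2014), 491--506.

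\bibitem{RV15} O.~Regev and T.~Vidick,
Quantum XOR games,
\emph{ACM Trans. Comput. Theory} 7 (2015); arXiv:1207.4939.

\bibitem{Shl} D.~Shlyakhtenko,
$A$-valued semicircular systems,
\emph{J. Funct. Anal.} 166 (1999), 1--47.

\bibitem{Voi91} D.~Voiculescu,
Limit laws for random matrices and free products,
\emph{Invent. Math.} 104 (1991), 201--220.

\bibitem{Voi98} D.~Voiculescu,
The analogues of entropy and of Fisher's information measure in free
probability theory, V,
\emph{Invent. Math.} 132 (1998), 189--227.

\bibitem{WW} J.~Wan and J.~Wu,
Bimodule Grothendieck inequalities,
arXiv:2611.40379, 2026.

\bibitem{WW2} J.~Wan and J.~Wu,
Bimodule Grothendieck constants for fusion categories and type III factors,
arXiv:2612.10373, 2026.

\end{thebibliography}

\end{document}
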